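\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{setspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\onehalfspacing

\title[Immunity to Strategic Admissions: A Short Proof]{Comparing Admission Mechanisms by Their Immunity to Strategic Admissions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many admissions reforms have traded one manipulable rule for another. Bonkoungou and Nesterov showed that the new rules are nevertheless more immune to strategic admissions: a student can reach fewer schools by a profitable misreport. We give a short proof. One count shows that a student who gains by misreporting is shut out of his top choices by students of higher priority. We keep only those students and leave the target school empty, which makes a manipulation of the old rule immediate. The only result we quote is the existence of the student-optimal stable matching. The same count gives the comparisons for longer lists, for the Chinese parallel mechanisms, and in equilibrium.
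\end{abstract}

\maketitle

\section{Introduction}

Between 2005 and 2011, local authorities across England and Wales abandoned the First-Preference-First mechanism for the Gale-Shapley mechanism. Chicago and Ghana let students list more schools, and Chinese provinces adopted parallel mechanisms \citep{PS,CK}. The new rules can still be manipulated. In what sense are they better?

\cite{BN20} answer this question school by school. Call a school \textbf{accessible} to a student if, at some preference profile, a profitable misreport gets him in. One mechanism is \textbf{more immune to strategic admissions} than another if it never makes an additional school accessible and sometimes makes fewer accessible. Their main theorem states that, with lists of length $k>1$, Gale-Shapley is more immune than First-Preference-First. Three companion theorems cover longer lists, the parallel mechanisms, and equilibrium play.

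Their proof turns a manipulation of the new rule into a manipulation of the old rule at another profile. In that profile the target school keeps its students, so the manipulator may have to displace one of them. The argument calls on the strategy-proofness of Gale-Shapley, the rural hospitals theorem, and a lemma on reports that list a single school.

Our proof uses none of these results. For the main theorem, the manipulator need not displace anybody: we choose the new profile, and we can choose one in which no other student applies to the target school. It remains to show that the manipulator's first $k$ choices can all be filled by students of higher priority. We obtain this from the definition of stability by counting seats.

\subsection*{Illustrative Example}
Let $k=2$, and let schools $a$, $b$ and $s$ have one seat each. Student $i$ ranks them in this order. Suppose that at some profile Gale-Shapley gives $a$ to student $1$ and $b$ to student $2$, so that each has higher priority than $i$ at the school he receives. Whether $i$ can capture $s$ at this profile depends on who holds $s$ and on the rejections that an application would set off.

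Now let student $1$ list only $a$, let student $2$ list only $b$, and let the remaining competitors of $i$ list nothing. Under First-Preference-First, students $1$ and $2$ keep their seats. A truthful $i$ is unmatched, because $s$ does not fit on his list. If he lists $s$ alone, he is its only applicant and is admitted. End of the example.

\medskip

The closest earlier work is \cite{BN20}, published in revised form as \cite{BN21}, from which we take the word ``accessible.'' The four theorems are theirs, and so is the idea of letting the other students list only their assignments. \cite{NRR} obtain these comparisons of mechanisms under a stronger criterion that fixes the manipulator's preferences. Sets of schools from which a student cannot be shut out appear as safe sets in \cite{DV} and as top-priority sets in \cite{DHV}. The classical sources of our counting argument are discussed in Section \ref{comparison}.

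Section \ref{model} sets up the model and Section \ref{results} states the results. Section \ref{comparison} compares our proof with the original one, Section \ref{equilibrium} treats equilibrium, and Section \ref{conclusion} concludes. The appendix contains the complete proofs.

\section{Model}\label{model}

We use the model of \cite{BN20}. The finite sets $I$ of students and $S$ of schools are fixed, with $|I|>|S|\geq 2$. Student $i$ has a strict preference $P_i$ over $S\cup\{\emptyset\}$, where $\emptyset$ means being unmatched, and $R_i$ is the associated weak preference. His \textbf{list} consists of the schools he prefers to $\emptyset$, in order. School $t$ has $q_t$ seats and a strict priority order $\succ_t$. If $j\succ_t i$, we say that $j$ \textbf{outranks} $i$ at $t$. The pair $(\succ,q)$ is an \textbf{environment}.

A \textbf{matching} $\mu:I\to S\cup\{\emptyset\}$ assigns at most $q_t$ students to each school $t$. A \textbf{mechanism} $\varphi$ selects a matching $\varphi(P)$ for each preference profile $P$ and each environment. We omit the environment from the notation and write $\varphi_i(P)$ for the assignment of $i$.

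School $t$ is \textbf{closed} to student $j$ at $\mu$ if all its seats are held by students who outrank $j$ at $t$. Otherwise it is \textbf{open} to $j$. Thus a student's own school is open to him, and a school that is open to a student is open to everyone who outranks him there. A matching is \textbf{stable} if
\begin{itemize}
\item every matched student is at a school on his list, and
\item every school that a student prefers to his assignment is closed to him.
\end{itemize}
The second condition combines non-wastefulness and the absence of justified envy.

\subsection{Mechanisms}

\subsubsection*{Gale-Shapley}
In every environment and at every profile $P$ there is a stable matching that each student weakly prefers to every stable matching \citep{GS}. This student-optimal stable matching is $GS(P)$.

\subsubsection*{First-Preference-First}
Some schools are designated as first-preference-first schools. Each of them reorders the students by the position at which they rank it, earlier positions first, and breaks ties by its original priority. The other schools keep their priorities. The matching $FPF(P)$ is the Gale-Shapley matching for these \textbf{adjusted priorities}. Designating no school gives $GS$, and designating all schools gives the Boston mechanism $\beta$. The word ``outranks'' always refers to the original priorities.

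\subsubsection*{Constrained versions}
Let $P^k$ be the profile obtained by cutting every list after its first $k$ schools. The constrained version of $\varphi$ is $\varphi^k(P)=\varphi(P^k)$.

\subsubsection*{Chinese parallel}
The mechanism $Ch^{(e)}$, where $e\geq1$, works in rounds. Round $r$ applies $GS^{re}$ to the unmatched students and the remaining seats, and its assignments are final. The last round is the first one with $re\geq|S|$.

\section{Results}\label{results}

\begin{definition}
In a given environment, school $s$ is \textbf{accessible} to student $i$ via $\varphi$ if there are $P$ and $P_i'$ such that
\begin{equation}\label{access}
s=\varphi_i(P_i',P_{-i})\mathrel{P_i}\varphi_i(P).
\end{equation}
\end{definition}

In the terminology of \cite{BN20}, this means that the admission to $s$ is not strategy-proof to $i$.

\begin{definition}\label{immune}
Mechanism $\varphi$ is \textbf{more immune to strategic admissions} than $\psi$ if
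\begin{itemize}
\item \textup{(inclusion)} in every environment, a school accessible to a student via $\varphi$ is accessible to him via $\psi$, and
\item \textup{(strictness)} in some environment, some school is accessible to some student via $\psi$ but not via $\varphi$.
\end{itemize}
\end{definition}

All the comparisons rest on one lemma.

\begin{lemma}\label{key}
Let $\mu=GS^k(P)$ and $\nu=GS^k(P_i',P_{-i})$. Suppose that $s\mathrel{P_i}\mu(i)$ and that $\nu$ assigns to $s$ fewer than $q_s$ students other than $i$. Then $P_i$ lists $s$ below position $k$. Moreover, at $\mu$ student $i$ is unmatched, his first $k$ schools are closed to him, and $s$ is open to him.
\end{lemma}

The hypothesis on $\nu$ holds in particular when $\nu(i)=s$. The lemma and the theorems below are proved in the appendix.

\subsection{Reforms and accessible schools}

\subsubsection*{In England and Wales}
The main theorem concerns the move from First-Preference-First to Gale-Shapley.

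\begin{theorem}\label{main}
Let $1<k\leq|S|$, and let at least one school be a first-preference-first school. Then $GS^k$ is more immune to strategic admissions than $FPF^k$.
\end{theorem}

\subsubsection*{In Chicago, Denver and Ghana}
The same proof covers the reforms that lengthened the lists.

\begin{theorem}\label{longer}
Let $1\leq\ell<k\leq|S|$. For any set of first-preference-first schools, $GS^k$ is more immune to strategic admissions than $FPF^\ell$. In particular, it is more immune than $GS^\ell$ and than $\beta^\ell$.
\end{theorem}

The proof also describes the accessible schools in terms of priorities and capacities alone.

\begin{corollary}\label{char}
School $s$ is accessible to $i$ via $GS^k$ if and only if there is a matching at which $s$ is open to $i$ and at least $k$ schools are closed to him.
\end{corollary}

\subsubsection*{In college admission in China}
Applying Lemma \ref{key} to the first round ranks the parallel mechanisms.

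\begin{theorem}\label{china}
Let $1\leq e'<e\leq|S|$. Then $Ch^{(e)}$ is more immune to strategic admissions than $Ch^{(e')}$.
\end{theorem}

\section{Comparison with the original proof}\label{comparison}

The proof of Theorem \ref{main} in \cite{BN20} first applies the strategy-proofness of $GS$ \citep{DF,R82} twice. It then lets every other student list only his assignment, and distinguishes whether $s$ is full. If it is, the proof finds a student at $s$ whom $i$ outranks. This step uses the rural hospitals theorem \citep{R86}, together with the fact that a school obtained by some report is also obtained by listing it alone \citep{R82}. \cite{Papai} studies the latter property in general.

Leaving $s$ empty removes this step, its two supporting results, and the case distinction. The work is not transferred to Lemma \ref{key}. Indeed, a reader who grants strategy-proofness, as the original proof does, can skip the lemma for Theorems \ref{main} and \ref{longer} and argue as follows. If \eqref{access} holds for $GS^k$, then $s$ is not among the first $k$ schools of $i$, or else $i$ could manipulate $GS$ at $P^k$. His truthful outcome is worse than $s$, so he is unmatched, and by stability his first $k$ schools are closed to him. Those two theorems need nothing more.

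We prove Lemma \ref{key} directly because this takes only one count, and because the count also settles Theorem \ref{china}. The original proof of that theorem quotes two results of \cite{CK} and builds a different profile in each of two cases. Ours uses one profile and quotes neither result.

The ingredients of Lemma \ref{key} are classical. For $k=|S|$ the lemma yields the strategy-proofness of $GS$, and cutting a list at the target school is a standard step in proofs of that fact \citep{HM}. The count is a variant of the argument behind the decomposition lemma and the rural hospitals theorem \citep{GSo,R86}. Open and closed schools express the cutoff description of stability \citep{AL}.

This comparison refers to the 2020 preprint. We did not have access to the proofs in \cite{BN21} and \cite{NRR}, and we claim no priority for any shortcut that they may share with ours.

\section{Strategic admissions in equilibrium}\label{equilibrium}

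\cite{BN20} also consider manipulations at which every student is best responding.

\begin{definition}
School $s$ is \textbf{accessible in equilibrium} to $i$ via $\varphi$ if \eqref{access} holds for some $P$ and $P_i'$ such that $(P_i',P_{-i})$ is a Nash equilibrium of the reporting game of $\varphi$ with true preferences $P$. The relation \textbf{strongly more immune} is obtained by using this notion in Definition \ref{immune}.
\end{definition}

The manipulations that we construct for Theorems \ref{main} and \ref{longer} are already equilibria, which gives the last comparison.

\begin{theorem}\label{eq}
Let $1\leq\ell<k\leq|S|$. Then $GS^k$ is strongly more immune to strategic admissions than $GS^\ell$. If there is a first-preference-first school, it is also strongly more immune than $FPF^k$.
\end{theorem}

\section{Conclusion}\label{conclusion}

Under $GS^k$, a student can gain by misreporting only if students of higher priority can close $k$ schools to him at once. Those students can close the same schools under First-Preference-First, and under shorter lists, by ranking them first. This accounts for the immunity comparisons. The argument depends on the freedom to change the other students' preferences. The criterion of \cite{PS} holds the profile fixed, and \cite{BN20} show that under it the analogue of Theorem \ref{main} fails.

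\section*{Appendix: Proofs}

\begin{proof}[Proof of Lemma \ref{key}]
Let $Q_i$ be the list $P_i^k$ without the schools that $P_i$ ranks below $s$, and let $\lambda=GS(Q_i,P^k_{-i})$. If $\lambda(i)$ were a school, then $\lambda$ would also be stable at $P^k$, because only schools below $\lambda(i)$ were removed. Since $\lambda(i)\mathrel{R_i}s\mathrel{P_i}\mu(i)$, this would contradict the student-optimality of $\mu$. So $\lambda(i)=\emptyset$, and every school on $Q_i$ is closed to $i$ at $\lambda$.

Let $W$ be the set of schools that are closed to some student at $\lambda$ and open to that student at $\nu$. We claim that
\[
\lambda(j)\in W\quad\Longrightarrow\quad\nu(j)\in W.
\]
Let $t=\lambda(j)$ be closed to $h$ at $\lambda$ and open to $h$ at $\nu$. Then $j$ outranks $h$ at $t$, so $t$ is open to $j$ at $\nu$. Also $j\neq i$, so $j$ has the same list in both problems. By the stability of $\nu$, either $\nu(j)=t$, or $\nu(j)$ is a school that $j$ prefers to $t$. Such a school is closed to $j$ at $\lambda$ and, being his own, open to him at $\nu$. This proves the claim.

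The schools in $W$ are full at $\lambda$, with students other than $i$. By the claim, these same students take all the seats of $W$ at $\nu$. The hypothesis on $\nu$ therefore gives $s\notin W$. It also says that $s$ is open to $i$ at $\nu$, so $s$ is open to $i$ at $\lambda$. Hence $s$ is not on $Q_i$. Since $s\mathrel{P_i}\mu(i)\mathrel{R_i}\emptyset$, it follows that $P_i$ lists $s$ below position $k$. Thus $Q_i=P_i^k$ and $\lambda=\mu$, and all the assertions follow.
\end{proof}

To read off outcomes we use the following observation.

\medskip
\noindent\textbf{Fact.} \emph{Under $FPF^\ell$, and in particular under $GS^\ell$, a student who lists $t$ first is admitted to $t$ unless at least $q_t$ students who outrank him at $t$ list it among their first $\ell$ schools.}
\medskip

Indeed, if he is not admitted, then by stability $t$ is filled by students above him in the adjusted priority. They list $t$ among their first $\ell$ schools. They also outrank him, because the adjustment moves nobody ahead of a student who ranks $t$ first.

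\medskip
\noindent\textit{\underline{Theorems \ref{main} and \ref{longer}}: Let $1\leq\ell\leq k\leq|S|$ and $k>1$. If $\ell<k$, or if there is a first-preference-first school, then $GS^k$ is more immune to strategic admissions than $FPF^\ell$.}

\begin{proof}[Proof of Theorems \ref{main} and \ref{longer}]
\emph{Inclusion.} Let $s$ be accessible to $i$ via $GS^k$, so that $q_s\geq1$. By Lemma \ref{key}, there are distinct schools $t_1,\dots,t_\ell$, other than $s$, that are closed to $i$ at a matching $\mu$. Consider the following lists:
\begin{equation}\label{witness}
\begin{array}{c|c|c}
\text{student } i & \text{each } j \text{ with } \mu(j)\in\{t_1,\dots,t_\ell\} & \text{all others}\\ \hline
t_1,\dots,t_\ell,s & \mu(j) & \text{empty}
\end{array}
\end{equation}
By the Fact, the students in the middle column fill $t_1,\dots,t_\ell$ under $FPF^\ell$, whatever $i$ reports. If $i$ is truthful, $s$ is cut from his list and he is unmatched. If he lists $s$ alone, he is its only applicant and is admitted. So $s$ is accessible to $i$ via $FPF^\ell$.

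\emph{Strictness.} Give every school one seat and the priority order $1\succ2\succ\cdots$, and let $1\leq m<k$. At any matching at most $m$ schools are closed to student $m+1$. By Lemma \ref{key}, no school is accessible to him via $GS^k$. Since $|I|>|S|\geq m+1$, we can choose distinct schools $t_1,\dots,t_m,s$ and form the lists
\begin{equation}\label{strict}
\begin{array}{c|c|c|c}
\text{each } h\leq m & \text{student } m+1 & \text{student } m+2 & \text{all others}\\ \hline
t_h & t_1,\dots,t_m,s & s & \text{empty}
\end{array}
\end{equation}
By the Fact, under $FPF^\ell$ each $h\leq m$ gets $t_h$ whatever student $m+1$ reports, and student $m+1$ gets $s$ by listing it alone. It remains to make him miss $s$ when he is truthful. If $\ell<k$, take $m=\ell$, so that $s$ is cut from his list. If $\ell=k$, take $m=1$ and let $s$ be a first-preference-first school. Then student $3$, who lists only $s$, is above student $2$ in its adjusted priority, so by stability student $2$ does not get $s$.
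\end{proof}

\begin{proof}[Proof of Corollary \ref{char}]
Necessity follows from Lemma \ref{key}. Conversely, a school that is open to $i$ has a seat and differs from the closed schools. The argument for \eqref{witness} then applies, with $\ell=k$ and no first-preference-first school.
\end{proof}

\noindent\textit{\underline{Theorem \ref{china}}: If $1\leq e'<e\leq|S|$, then $Ch^{(e)}$ is more immune to strategic admissions than $Ch^{(e')}$.}

\begin{proof}[Proof of Theorem \ref{china}]
\emph{Inclusion.} Suppose that \eqref{access} holds for $Ch^{(e)}$. Let $\eta=Ch^{(e)}(P)$, and let $\mu=GS^e(P)$ be its first round. Then $s\mathrel{P_i}\eta(i)\mathrel{R_i}\mu(i)$. When $i$ misreports he eventually gets $s$, so the first round then assigns to $s$ fewer than $q_s$ other students. Hence Lemma \ref{key} applies with $k=e$. Also, $s$ is full at $\eta$, by stability in the last round in which the truthful $i$ takes part.

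Let $L$ consist of $i$ and of the students who outrank $i$ at $s$ and receive $s$ in $\eta$ after the first round. Every member of $L$ is unmatched at $\mu$, so his first $e$ schools are closed to him at $\mu$. Being full, they have the same students at $\eta$ as at $\mu$, and none of these students is in $L$. Every member of $L$ lists $s$ below position $e$. For $i$ this is part of the lemma, and for any other member it holds because $s$ had a free seat at $\mu$.

Now run $Ch^{(e')}$ on the following profile. Each member of $L$ lists his first $e'$ schools and then $s$. Each $j\notin L$ lists only $\eta(j)$, or nothing if $\eta(j)=\emptyset$. In the first round, members of $L$ apply only to schools that are closed to them at $\eta$. So by the Fact each $j\notin L$ gets $\eta(j)$. This fills the first $e'$ schools of every member of $L$ and leaves $|L|-1$ seats at $s$. In the second round these seats go to $L\setminus\{i\}$, and $i$ ends up unmatched.

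Suppose instead that $i$ lists $s$ alone. By the definition of $L$, every first-round applicant to $s$ who outranks him belongs to $\mu^{-1}(s)$. There are fewer than $q_s$ such students, because $s$ is open to $i$ at $\mu$. By the Fact, $i$ gets $s$.

\emph{Strictness.} Use the environment and the profile of \eqref{strict} with $m=e'$. We have just seen that a student with an accessible school via $Ch^{(e)}$ has $e$ schools closed to him at some matching, so student $m+1$ has no accessible school. Under $Ch^{(e')}$, if he is truthful, the first round gives $t_1,\dots,t_m,s$ to students $1,\dots,m,m+2$, and he stays unmatched. If he lists $s$ alone, he gets it.
\end{proof}

\noindent\textit{\underline{Theorem \ref{eq}}: If $1\leq\ell<k\leq|S|$, then $GS^k$ is strongly more immune to strategic admissions than $GS^\ell$ and, if there is a first-preference-first school, than $FPF^k$.}

\begin{proof}[Proof of Theorem \ref{eq}]
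A school that is accessible in equilibrium is accessible. It therefore suffices to check that the two manipulations in the proof of Theorems \ref{main} and \ref{longer} are Nash equilibria. In \eqref{witness}, when $i$ lists $s$ alone, every other student gets his best outcome, and no report gives $i$ any of $t_1,\dots,t_\ell$. In \eqref{strict}, when student $m+1$ lists $s$ alone, everyone except $m+1$ and $m+2$ gets his best outcome. No report gives student $m+1$ any of $t_1,\dots,t_m$. By the Fact he keeps $s$ whatever student $m+2$ reports, so student $m+2$ cannot gain either.
\end{proof}

\end{document}
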